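# Finite size studies of the $osp(1|2n)$ spin chain and its logarithmic corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the integrable $osp(1|2n)$ spin chain for arbitrary rank and real diagonal twist. For an infinite family of low-lying states we prove that the Bethe equations have real solutions. We obtain their energies from an exact integral equation, with no hypothesis on analyticity or on the distribution of the roots. This gives the central charge, the conformal weights, and the corrections of order $1/\log L$ and $\log\log L/\log^2L$, with error bounds. In the vacuum sector these corrections vanish, and a sum rule gives the effective central charge $n+n(n+1)/((2n+1)^2\log^3L)$. The same argument proves the coefficient $3/8$ predicted for the Heisenberg antiferromagnet.

## 1 Introduction

Spin chains with orthosymplectic symmetry arose from the graded Yang-Baxter equation [1] and were solved by the Bethe ansatz [2,3]. They are critical, and the periodic $osp(1|2n)$ chain is expected to have central charge $-2n$ [4]. Their spectrum approaches the conformal limit only logarithmically in the length $L$.

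Tavares and Ribeiro [5] treated $osp(1|2)$ with non-linear integral equations of the type introduced in [6,7]. Under analyticity hypotheses they found $c=1-3(1-|\eta|/\pi)^2$ at twist $\eta$, and $c_{\rm eff}=1$ at low temperature. Thermodynamic equations for general $n$ had been given by Tsuboi [8]. Frahm and Martins [9] later extracted amplitudes of $1/\log L$ numerically for several $osp$ chains. Granet, Jacobsen and Saleur [10] derived such amplitudes for $osp(r|2)$ from the sigma model and from the Bethe equations. Higher logarithmic orders are known for $su(2)$ and $su(N)$ chains from the renormalization group [11–13].

These works rest on numerics, perturbation theory or assumptions about the roots. Rigorous results exist for the rank one XXZ equations [14,15]. At zero field and at the isotropic point, the estimates of [15] control sums over the roots up to $O(\log L)$, whereas the conformal term is of order $1/L$.

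In this paper we consider all $n$ and remove the assumptions. The states are labelled by vectors $p^\pm\in\mathbb R^n$ and descendant levels $\ell^\pm$. With $h=2n+1$ and $v_s=2\pi/h$, we prove

$$E=Le_\infty+\frac{2\pi v_s}{L}\left[-\frac n{12}+\frac{|p^+|^2+|p^-|^2}2+\ell^++\ell^--\frac{p^+\cdot p^-}{h\log L+\log\log L}+O\Big(\frac1{\log^2L}\Big)\right].\tag{1}$$

For $p^\pm=0$ we also determine the term of order $1/\log^3L$. The conformal terms, and the $1/\log L$ term of the periodic $n=1$ chain, confirm earlier predictions. To our knowledge the proofs are new, and so are the two higher logarithmic terms for $osp(1|2n)$.

Section 2 introduces the model and the states. In section 3 we establish the integral equation and the conformal terms. Section 4 deals with the logarithmic corrections, and section 5 contains our conclusions.

## 2 The $osp(1|2n)$ spin chain

Let $P^g$ be the graded permutation and $\mathcal E$ the Temperley-Lieb operator for the vector representation. The operator $\mathcal L(u)=u(\frac h2-u)+(\frac h2-u)P^g+u\mathcal E$ generates commuting row-to-row transfer matrices and the Hamiltonian

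$$\mathcal H=-\sum_{j=1}^L\Big(1+P^g_{j,j+1}+\frac2h\,\mathcal E_{j,j+1}\Big).$$

We impose a diagonal twist with entries $1,e^{\pm i\eta_1},\dots,e^{\pm i\eta_n}$, where $\eta\in\mathbb R^n$.

The simple roots are $\alpha_a=e_a-e_{a+1}$ for $a<n$ and $\alpha_n=e_n$. Their Gram matrix is $C=2-A$, with $A_{ab}=\delta_{|a-b|,1}+\delta_{an}\delta_{bn}$. Put $t_m(x)=(x-\frac{im}2)/(x+\frac{im}2)$. The Bethe ansatz [1–3] involves roots $x^a_j$, with $1\le a\le n$ and $1\le j\le M_a$, and gives

$$e^{i\alpha_a\cdot\eta}\,t_1(x^a_j)^{L\delta_{a1}}\prod_{(b,l)\ne(a,j)}\frac{t_1(x^a_j-x^b_l)^{A_{ab}}}{t_2(x^a_j-x^b_l)^{\delta_{ab}}}=1,\qquad E=-\sum_j\frac1{(x^1_j)^2+\frac14}.\tag{2}$$

We take (2) as our starting point. A *state* consists of partitions $\mu^{a,\pm}$, one for each level and sign, and two vectors $p^\pm\in\pm\frac\eta{2\pi}+(\mathbb Z+\frac12)^n$. The numbers of roots are fixed by

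$$p^++p^-=Le_1-\sum_aM_a\alpha_a .$$

Let $\ell^\pm=\sum_a|\mu^{a,\pm}|$. Define $\nu^a_{M_a+1-j}=\mu^{a,+}_j$ and $\nu^a_j=-\mu^{a,-}_j$ at the two ends, and $\nu^a_j=0$ in between.

We call the state *admissible* if, for both signs and every non-zero $m\in\mathbb Z_{\ge0}^n$,

$$p^\pm\cdot\beta+\tfrac12|\beta|^2>\sum_a\sum_{j\le m_a}\mu_j^{a,\pm},\qquad \beta=\sum_am_a\alpha_a.\tag{3}$$

For empty partitions, (3) holds whenever $p^\pm=d^\pm+q^\pm$ with $d^\pm_1\ge\dots\ge d^\pm_n\ge0$ and all $|q^\pm_i|<\frac12$.

With $\theta_m(x)=\frac1\pi\arctan\frac{2x}m$ and $\varphi_a=\frac12\alpha_a\cdot(p^+-p^-)$, the counting functions are

$$z_a(x)=\varphi_a+L\delta_{a1}\theta_1(x)+\sum_{b,l}\big(A_{ab}\theta_1-\delta_{ab}\theta_2\big)(x-x^b_l).$$

We study the real solutions of

$$z_a(x^a_j)=I^a_j:=j-\frac{M_a+1}2+\nu^a_j,\qquad x^a_1<\dots<x^a_{M_a}.\tag{4}$$

They solve (2). Indeed, since $t_m=-e^{2\pi i\theta_m}$, the left side of the Bethe equation equals

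$$e^{i\alpha_a\cdot\eta}\,(-1)^{\alpha_a\cdot(p^++p^-)+M_a-1-\delta_{an}}\,e^{2\pi i(I^a_j-\varphi_a)}=1.$$

From now on an admissible state is fixed and $L\to\infty$. All estimates are uniform over the solutions of (4).

## 3 Row-to-row transfer matrix

### 3.1 Existence of real solutions

Let $\Theta_m$ be the primitive of $\theta_m$ vanishing at $0$. We use the Yang-Yang functional [16]

$$Y=\sum_{a,j}\Big[(\varphi_a-I^a_j)x^a_j+L\delta_{a1}\Theta_1(x^a_j)\Big]+\frac12\sum_{a,j,b,l}\big(A_{ab}\Theta_1-\delta_{ab}\Theta_2\big)(x^a_j-x^b_l)$$

on the closed cone $x^a_1\le\dots\le x^a_{M_a}$. Its derivatives are $z_a(x^a_j)-I^a_j$.

Replacing $\Theta_m(x)$ by $|x|/2$ gives a homogeneous function $Y_\infty$. At fixed $L$, the difference $Y-Y_\infty$ grows at most logarithmically. The function $Y_\infty$ is linear once the order of all the roots and the origin is fixed. The extreme rays of these regions have the $m_a$ largest roots of each level at $1$, or the $m_a$ smallest at $-1$, and the others at $0$. On such a ray

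$$Y_\infty=p^\pm\cdot\beta+\tfrac12|\beta|^2\mp\sum_{\text{displaced roots}}\nu^a_j,$$

which is positive by (3). Hence $Y$ tends to infinity on the cone and attains its minimum.

Suppose the minimum had a maximal block $x^a_j=\dots=x^a_l$ with $j<l$. Moving $x^a_l$ to the right gives $z_a\ge I^a_l$ at that point, and moving $x^a_j$ to the left gives $z_a\le I^a_j$. This is impossible because $I^a_j<I^a_l$. The minimum is therefore interior, and we have proved:

**Proposition.** *For every admissible state and all large $L$, the equations (4) have a solution.*

### 3.2 Integral equation at finite system size

We write $\hat f(k)=\int fe^{-ikx}dx$ and $(f*g)(x)=\int f(x-y)g(y)dy$. Define $n$-component functions $N$ and $s$ by

$$N_a(x)=\tfrac12\sum_j\operatorname{sgn}(x-x^a_j),\qquad s=z-N.$$

With $s_\pm=s(\pm\infty)$, equation (4) and the definitions give

$$s_a(x^a_j\mp0)=\nu^a_j\pm\tfrac12,\qquad (s_\pm)_a=\pm\alpha_a\cdot p^\pm.\tag{5}$$

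Let $K=\delta+K_0$ with $K_0=\theta_2'-A\theta_1'$, so that $\hat K=e^{-|k|/2}(2\cosh\frac k2-A)$. Then $s'=L\theta_1'e_1-K*N'$. The density $\rho$, defined by $K*\rho=\theta_1'e_1$, is

$$\hat\rho_a=\frac{\cosh\frac{(h-2a)k}4}{\cosh\frac{hk}4},\qquad\rho_a(x)=\frac2h\,\frac{\sin\frac{\pi a}h\,\cosh\kappa x}{\cosh^2\kappa x-\cos^2\frac{\pi a}h},\qquad\kappa=v_s=\frac{2\pi}h .$$

It is positive and behaves as $\text{const}\cdot e^{-\kappa|x|}(1+O(e^{-2\kappa|x|}))$.

Define the symmetric matrix $G$ by $\hat G=1-\hat K^{-1}$. This transform decays exponentially and is smooth on each closed half-line. Near zero it equals $1-C^{-1}-\frac{|k|}2C^{-1}+O(k^2)$. Hence $G$ is smooth and even, and

$$\int G=1-C^{-1},\qquad G(x)=\frac{C^{-1}}{2\pi x^2}+O(x^{-4}),\qquad K_0(x)=\frac{C}{2\pi x^2}+O(x^{-4}).\tag{6}$$

These expansions can be differentiated. Setting $w=s-G*s$, we have exactly

$$z'=L\rho+G'*s,\qquad w'=L\rho-N',\qquad s=K*w.\tag{7}$$

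If $|s_a|\le\frac12$ everywhere, then $s_a=\frac1\pi\operatorname{Im}\log(1+(-1)^{M_a}e^{2\pi iz_a})$, and (7) is a closed system of $n$ non-linear integral equations. For $n=1$ it is the real-axis form of the system of [5], whose kernel is $F=-2\pi G$. We do not assume this inequality, and prove instead that $s$ is bounded.

**A uniform bound.** We treat each level as an inhomogeneous $su(2)$ problem, in which the resolvent is positive [16]. Fix a level $a$ and drop its index. The function $V=\frac L2\delta_{a1}\operatorname{sgn}+(AN)_a$ is non-decreasing, and $z=\varphi+\theta_1'*V-\theta_2'*N$. Substituting $N=z-s$ and solving for $z$ gives

$$z=\frac\varphi2+\sigma*V+R*s,\qquad\sigma=\frac1{2\cosh\pi x},\qquad R=\sigma*\theta_1'>0,\qquad\int R=\frac12 .$$

So $z-R*s$ is non-decreasing.

Let $\bar\nu=\frac12+\max|\nu_j|$, and let $s^\flat$ be $s$ truncated to $[-\bar\nu,\bar\nu]$. By (5), $s-s^\flat$ is continuous, and its derivative is $z'\mathbf 1_{|s|>\bar\nu}$. With $\gamma=\sup\max(-z',0)<\infty$ we get

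$$z'\ge R'*s^\flat+R*(z'\mathbf 1_{|s|>\bar\nu})\ge-\bar\nu\|R'\|_1-\gamma/2 .$$

Thus $\gamma\le2\bar\nu\|R'\|_1$. In particular $s\ge-\bar\nu-\gamma$ on $[x_j,x_j+1]$ for every root $x_j$.

Put $S=\sup|s|$ and $\varepsilon=\int_0^1R>0$. If $x_j$ is the first root to the right of $x$, monotonicity gives

$$s(x)\le\bar\nu+(R*s)(x)-(R*s)(x_j)\le\bar\nu+\varepsilon(\bar\nu+\gamma)+(1-\varepsilon)S .$$

If there is no such root, comparison with $+\infty$ gives $s(x)\le\frac12(S+s_+)$. The reflection $s(x)\to-s(-x)$ gives the same bounds for $-s$, with $-s_-$ in place of $s_+$. Therefore

$$S\le\max\{\bar\nu/\varepsilon+\bar\nu+\gamma,\ |s_+|,\ |s_-|\},\tag{8}$$

independently of $L$.

**The bulk.** By (7) and (8), $z'-L\rho$ and its derivatives are $O(1)$. Let $X=\kappa^{-1}\log L-c_0$, with $c_0$ a large constant. For $|x|\le X+1$,

$$z_a'\asymp e^{\kappa(X-|x|)},\qquad z_a'',\,z_a'''=O(z_a').\tag{9}$$

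The number of roots in an interval differs from the increment of $z_a$ by at most $2S$. For $c_0$ large, both $[X,X+1]$ and $[-X-1,-X]$ therefore contain more roots of each level than there are non-zero $\nu^a_j$. It follows that on $[-X,X]$ the function $s_a$ is the sawtooth $\{z_a+\frac{M_a+1}2\}-\frac12$, where braces denote the fractional part.

The sawtooth has mean zero and mean square $\frac1{12}$, and it has bounded periodic primitives of every order. We may thus integrate by parts in the variable $z_a$. Doing so once, and using (9), gives

$$\int_0^xs=O(e^{-\kappa(X-|x|)}),\qquad|x|\le X.\tag{10}$$

Write $\langle x\rangle=2+|x|$. Since $\langle X-x_0\rangle\le\langle x-x_0\rangle\langle X-x\rangle$, (10) implies

$$F,F'=O(\langle x-x_0\rangle^{-q})\quad\Longrightarrow\quad\int_0^XFs=O(\langle X-x_0\rangle^{-q}),\tag{11}$$

uniformly in $x_0$. Here and below, the mirror statement holds on the negative axis.

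### 3.3 Leading finite size correction and central charge

We use a real-axis form of the dilogarithm trick of [6,7]. A related computation appears in [17]. Define

$$B(t)=\int_t^\infty\!dx\int_{-\infty}^t\!dy\;s(x)\cdot G'(x-y)s(y),\qquad\Omega(t)=\tfrac12|s(t)|^2+B(t).$$

As $G'$ is an odd function with symmetric matrix values, $B'=-s\cdot(G'*s)$. By (7) and (5),

$$\Omega'=L\rho\cdot s\ \text{ between the roots},\qquad\text{and the root }x^a_j\text{ makes }\Omega\text{ jump by }-\nu^a_j.\tag{12}$$

If $s$ is a constant with components $\alpha_a\cdot p$, then (6) gives $\Omega=\frac12s\cdot C^{-1}s=\frac12|p|^2$. By dominated convergence, $\Omega(\pm\infty)=\frac12|p^\pm|^2$.

Now let $W$ be smooth, with $W=c_\pm\rho+O(e^{-2\kappa|x|})$ as $x\to\pm\infty$, also after two differentiations. Choose a smooth scalar function $\chi$ equal to $c_\pm$ for $\pm x\ge1$, and put $F=L(W-\chi\rho)$.

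The region $|x|>X$ contributes $O(1/L)$ to $\int F\cdot s$. On $[-X,X]$ we integrate by parts twice. The boundary terms are $O(1/L)$, and so is the remaining integrand, by (9). Hence $\int F\cdot s=O(\log L/L)$.

For the other part, (12) gives

$$L\int\chi\,\rho\cdot s=c_+\big(\Omega(\infty)+\ell^+\big)-c_-\big(\Omega(-\infty)+\ell^-\big)-\int\chi'\,\Omega .$$

On $[-1,1]$ one integration by parts replaces $s_a^2$ by $\frac1{12}$ and $B(t)$ by $B(0)$, with error $O(1/L)$. Therefore

$$L\int W\cdot s=c_+\Delta^+-c_-\Delta^-+O\Big(\frac{\log L}L\Big),\qquad\Delta^\pm=\frac{|p^\pm|^2}2+\ell^\pm-\frac n{24}-B(0).\tag{13}$$

**The energy.** Let $e_\infty=-2\pi\int\theta_1'\rho_1$. By (7),

$$E-Le_\infty=2\pi\int(K*\rho)\cdot w'=-2\pi\int\rho'\cdot s .$$

We apply (13) with $W=-\rho'/\kappa$, for which $c_\pm=\pm1$.

**The eigenvalue for $n=1$.** At $u=\frac34+ix$ with $x$ real, the eigenvalue is $\Lambda=\lambda_1+\lambda_2+\lambda_3$ [1,5], where

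$$\log\lambda_2=L\log(x^2+\tfrac9{16})+\sum_jq(x+x_j),\qquad q(y)=\log\frac{y^2+9/16}{y^2+1/16},$$

and $|\lambda_{1,3}/\lambda_2|=\exp(-2\pi\operatorname{Im}z(-x+\frac i4))$.

Equation (7) continues analytically to $|\operatorname{Im}x|<\frac12$. In that strip $\operatorname{Re}\rho>0$, because $\rho=\sigma*(\delta+\rho)$. So $\lambda_{1,3}/\lambda_2$ is exponentially small in $L$.

With $\mathfrak f(x)=\log(x^2+\frac9{16})+(q*\rho)(x)$ we have $\log\lambda_2-L\mathfrak f=\int Ws$, where Fourier transformation gives

$$W(y)=(K^{-1}*q')(x+y)=2\pi i\big[\rho(x+y-\tfrac i4)-\rho(x+y+\tfrac i4)\big].$$

Here $c_\pm=\mp2\pi e^{\mp\kappa x}$. We have proved:

**Theorem 1.** *Every solution of (4) satisfies*

$$E=Le_\infty+\frac{2\pi v_s}L(\Delta^++\Delta^-)+O\Big(\frac{\log L}{L^2}\Big).$$

*For $n=1$ and fixed real $x$,*

$$\log\Lambda=L\mathfrak f(x)-\frac{2\pi}L\big(e^{-\kappa x}\Delta^++e^{\kappa x}\Delta^-\big)+O\Big(\frac{\log L}{L^2}\Big).$$

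All logarithmic corrections to the conformal weights are thus contained in $B(0)$, which couples the two halves of the root distribution.

## 4 Logarithmic corrections

### 4.1 The edges of the root distribution

**No root escapes.** Since $w$ is bounded and $w'=L\rho-N'$, only $O(1)$ roots lie to the right of $X$. Suppose that, along a sequence of lengths, the largest one exceeds $X$ by an unbounded amount. Then there are points $t>X$ whose distance from $X$ and from all the roots tends to infinity, and which have some root to their right. Passing to a subsequence, exactly $m_a$ roots of level $a$ lie to the right of $t$, with $m\ne0$ fixed.

Let $w_\pm=w(\pm\infty)=C^{-1}s_\pm$. By (7), $w(t+y)\to w_++m$ and $s(t+y)\to s_++Cm$, boundedly and locally uniformly in $y$. Hence $\Omega(t)\to\frac12|p^++\beta|^2$. On the other hand, integrating (12) from $t$ to $\infty$ gives

$$\Omega(t)\to\tfrac12|p^+|^2+\sum_a\sum_{j\le m_a}\mu^{a,+}_j .$$

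This contradicts (3). All roots therefore satisfy $|x^a_j|\le X+O(1)$, and

$$w(\pm(X+r))=w_\pm+O(e^{-\kappa r}),\qquad r\ge0.\tag{14}$$

**The tail of $s$.** For $|y|\le X$, (6), (8) and (11) give

$$w(y)-s(y)=-(G*s)(y)=O(\langle X-|y|\rangle^{-1}).\tag{15}$$

We evaluate $s=w+K_0*w$ at $X+r$, splitting the convolution into three regions.

- By (6) and (14), the region $y>X$ together with the term $w$ gives $s_+\big(1-\frac1{2\pi\langle r\rangle}\big)+O(\langle r\rangle^{-2})$.
- The region $y<-X$ gives $O(|s_-|/X)+O(\langle r\rangle^{-2})$.
- In the region $|y|\le X$ we write $w=s+(w-s)$. The first part gives $O(\langle r\rangle^{-2})$ by (11). By (15), the second is bounded by a constant times $\int_0^\infty\langle r+t\rangle^{-2}\langle t\rangle^{-1}dt$.

Altogether,

$$s(\pm(X+r))=s_\pm\Big(1-\frac1{2\pi\langle r\rangle}\Big)+O\Big(\frac{|s_\mp|}X\Big)+O\Big(\frac{\log\langle r\rangle}{\langle r\rangle^2}\Big).\tag{16}$$

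**Evaluation of $B(0)$.** The function $\int_{y<0}G'(x-y)s(y)dy$ and its derivative are $O(\langle x\rangle^{-2})$ for $x\ge0$. By (11), the region $0<x<X$ contributes $O(X^{-2})$ to $B(0)$. The same holds for the region $x>X$, $-X<y<0$.

In the remaining region we insert (16) and $G'(x)=-C^{-1}/(\pi x^3)+O(x^{-5})$, and use $s_+\cdot C^{-1}s_-=-p^+\cdot p^-$. Each error term contributes $O(X^{-2})$, so

$$\begin{aligned}B(0)&=\frac{p^+\cdot p^-}\pi\int_0^\infty\!\!\int_0^\infty\frac{\big(1-\frac1{2\pi\langle r\rangle}\big)\big(1-\frac1{2\pi\langle r'\rangle}\big)}{(2X+r+r')^3}\,dr\,dr'+O(X^{-2})\\&=\frac{p^+\cdot p^-}\pi\Big(\frac1{4X}-\frac{\log X}{8\pi X^2}\Big)+O(X^{-2}).\end{aligned}$$

Since $2\pi X=h\log L+O(1)$, we obtain:

**Theorem 2.** *For every admissible state and every solution of (4),*

$$2B(0)=g\;p^+\cdot p^-+O(g^2),\qquad g=\frac1{h\log L+\log\log L}.$$

*In particular (1) holds.*

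The function $g$ has the form of a two-loop running coupling [12,13]. Here it follows from the Bethe equations alone.

### 4.2 The vacuum sector and the effective central charge

Take $p^\pm=0$ and empty partitions. Then $\eta=(\pi,\dots,\pi)$ and $M_a=L$.

**Localization at the edges.** By (16), the integral of $|s|$ over $|x|>X$ is $O(1)$. This improves (15) to

$$w-s=O(\langle X-|y|\rangle^{-2}),\qquad|y|\le X.\tag{17}$$

Repeating the derivation of (16) now gives $s(\pm(X+r))=O(\langle r\rangle^{-2})$. Let $\tau_+=\int_0^\infty s$ and $\tau_-=\int_{-\infty}^0s$, which are $O(1)$. With (10), for bounded smooth $F$,

$$\int_0^\infty Fs=F(X)\tau_++O\Big(\int_0^X|F'|e^{-\kappa(X-x)}dx+\int_0^\infty\frac{|F(X+r)-F(X)|}{\langle r\rangle^2}dr\Big).\tag{18}$$

For $x\ge0$, the mirror of (18) shows that the inner integral in $B(0)$ equals $G'(x+X)\tau_-+O((x+X)^{-4}\log(x+X))$. It also shows that its derivative is $O((x+X)^{-4})$. Applying (18) to the outer integral gives

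$$B(0)=-\frac{\tau_+\cdot C^{-1}\tau_-}{8\pi X^3}+O\Big(\frac{\log X}{X^4}\Big).\tag{19}$$

It remains to find $\tau_\pm$.

**A sum rule.** Let $Q_a(x)=\prod_j(x-x^a_j)$ and $\Phi_a=x^{L\delta_{a1}}\prod_bQ_b^{A_{ab}}$. The polynomial $\Phi_a$ has degree $2M_a$, and we denote its zeros by $y_l$. Consider

$$f_a(x)=\frac{\Phi_a(x)}{Q_a(x+\frac i2)Q_a(x-\frac i2)} .$$

Equation (4) implies $\Phi_a(x+\frac i2)Q_a(x-i)+\Phi_a(x-\frac i2)Q_a(x+i)=0$ at $x=x^a_j$. As observed by Pronko and Stroganov [18], the residues of $f_a$ at $x^a_j\pm\frac i2$ are then opposite. So, for some constants $\xi_j$,

$$f_a=1+\sum_j\frac{\xi_j}{(x-x^a_j)^2+\frac14},\qquad\int(1-f_a)=-2\pi\sum_j\xi_j .$$

Comparing the two expressions for $f_a$ at orders $1/x$ and $1/x^2$ gives

$$\sum_ly_l=2\sum_jx^a_j,\qquad\int(1-f_a)=\pi\Big(\sum_ly_l^2-2\sum_j(x^a_j)^2+\frac{M_a}2\Big).$$

We rewrite these with $w'=L\rho-N'$. The first identity says $C\int w=0$, whence $\tau_-=-\tau_+$. For the second, expanding $(2\cosh\frac k2-A)\hat\rho=e_1$ to order $k^2$ gives $LC\int x^2\rho=M/2$. Therefore

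$$\int(1-f_a)\,dx=-2\pi\Big(C\int xw\,dx\Big)_a.\tag{20}$$

**The right side of (20).** By (10), (14) and (17),

$$\int xw=2X\int_0^\infty w+O(\log X).$$

With $\Gamma(y)=\int_{|y|}^\infty G=O(\langle y\rangle^{-1})$, the definition of $w$ and (18) give

$$\int_0^\infty w=C^{-1}\tau_++\int\operatorname{sgn}(y)\Gamma(y)s(y)\,dy=C^{-1}\tau_++O(1/X).$$

The right side of (20) is thus $-4\pi X(\tau_+)_a+O(\log X)$.

**The left side of (20).** For $k\ne0$, the Fourier transform of $\log|f_a|$ is $-\frac\pi{|k|}\big(\widehat{V'}-2e^{-|k|/2}\widehat{N_a'}\big)$, with $V$ as in section 3.2. We eliminate $N_a$ using $(1+e^{-|k|})\widehat{N_a'}=e^{-|k|/2}\widehat{V'}-\widehat{s_a'}$. This gives

$$\log|f_a(x)|=\sum_l\log\Big|\tanh\frac{\pi(x-y_l)}2\Big|+(J*s_a)(x),\qquad J(x)=\int_0^\infty\frac{\sin kx}{\cosh\frac k2}\,dk.\tag{21}$$

No polynomial is added, since both sides vanish at infinity.

We have $J=O(\langle x\rangle^{-1})$ and $J'=O(\langle x\rangle^{-2})$. By (18), $J*s_a$ is uniformly bounded. For $|x|=X+r$, (18) and $\tau_-=-\tau_+$ give

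$$(J*s)(x)=\big[J(x-X)-J(x+X)\big]\tau_++O\big(\langle r\rangle^{-2}\log\langle r\rangle\big).$$

Hence $\int_{|x|>X}|J*s_a|=O(\log X)$.

For $|x|\le X$, (9) shows that the number of zeros $y_l$ within distance one of $x$ is at least of order $e^{\kappa(X-|x|)}$. Each contributes a factor at most $\tanh\frac\pi2<1$ to $|f_a|$. Thus $\int_{-X}^X|f_a|=O(1)$.

For $|x|=X+r$ with $r$ larger than a suitable constant, $f_a$ is positive. The sum in (21) is then $O(e^{-\pi r})$, by (9) and $\kappa<\pi$. In the transition region $f_a$ is bounded. Altogether $\int(1-f_a)=2X+O(\log X)$.

Equation (20) now yields

$$(\tau_+)_a=-\frac1{2\pi}+O\Big(\frac{\log X}X\Big).$$

Inserting this in (19),

$$B(0)=\frac{D}{4(2\pi X)^3}+O\Big(\frac{\log X}{X^4}\Big),\qquad D=\sum_{a,b}(C^{-1})_{ab}.\tag{22}$$

The vector $(n,n-1,\dots,1)$ has product $1$ with every $\alpha_a$, so $D$ is its squared length $n(n+1)h/6$. We define $c(L)$ by $E=Le_\infty-\pi v_sc(L)/(6L)$ and use Theorem 1.

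**Theorem 3.** *For $p^\pm=0$ and empty partitions, every solution of (4) has*

$$c(L)=n+\frac{n(n+1)}{(2n+1)^2\log^3L}+O\Big(\frac{\log\log L}{\log^4L}\Big).$$

### 4.3 Special cases

In this section all partitions are empty.

**The twisted $osp(1|2)$ chain.** The state studied in [5] has $M_1=L$ and $0<|\eta|\le\pi$, so that $p^+=-p^-=(\eta-\pi\operatorname{sgn}\eta)/2\pi$. It is admissible, and Theorem 2 gives

$$c(L)=1-3\Big(1-\frac{|\eta|}\pi\Big)^2\Big(1+\frac1{3\log L+\log\log L}\Big)+O\Big(\frac1{\log^2L}\Big).\tag{23}$$

This proves the formula of [5] and supplies its corrections. At $\eta=\pi$, Theorem 3 gives $c(L)=1+2/(9\log^3L)+\dots$.

**The periodic chain.** For $\eta=0$ and $p^\pm=(\frac12,\dots,\frac12)$ we find

$$c(L)=-2n+3ng+O(g^2).$$

For $n=1$ the scaled energy is shifted by $-1/(12\log L)$, the amplitude found numerically in [9].

Letting $\eta\to0$ in the coefficients of (23) would give $-2-3g$, with the opposite sign of $g$. The limits $\eta\to0$ and $L\to\infty$ therefore do not commute at this order. This reflects the failure of (3) for that state at $\eta=0$, where one root goes to infinity.

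**The Heisenberg antiferromagnet.** Sections 3 and 4 apply to the energy with $n=1$, $A=0$, $\alpha_1=\sqrt2$, $h=2$, $\rho=\sigma$, $p^\pm=0$ and $M_1=L/2$. The only change is that $\Phi_1=x^L$. The sum in (21) is then $L\log\tanh\frac{\pi|x|}2$, and both estimates on it are immediate.

Yang and Yang [16] proved that, for even $L$, the XXZ ground state is given by a real Bethe solution with numbers $j-\frac{M+1}2$, $M=L/2$. Its momenta are continuous in the anisotropy from the free fermion point to the isotropic antiferromagnet. They are ordered at the free fermion point and cannot cross, since their Bethe numbers differ. Hence this solution satisfies (4).

Using $D=\frac12$ in (22), the ground state energy of $\sum_j\vec S_j\cdot\vec S_{j+1}$ on a ring of even length is

$$E_0=L\Big(\frac14-\log2\Big)-\frac{\pi^2}{12L}\Big[1+\frac3{8\log^3L}+O\Big(\frac{\log\log L}{\log^4L}\Big)\Big].$$

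This proves the coefficient $3/8$ predicted in [11], and excludes the value $0.3433$ of the earlier Bethe ansatz calculation [19].

## 5 Conclusion

We have obtained the finite size expansion of the admissible real Bethe states of the twisted $osp(1|2n)$ chain, for every $n$. A uniform bound on the counting functions replaces the analyticity hypotheses. A conservation law then reduces the logarithmic corrections to a single integral. We evaluated it to order $\log\log L/\log^2L$ in general, and to order $1/\log^3L$ in the vacuum sector.

For $osp(1|2n)$ the theorems concern solutions of the Bethe equations. We have not proved that the Bethe vectors are non-zero, or that these states are the lowest in their sectors. For the Heisenberg chain that identification is known, and the result is unconditional. States with complex roots are not covered, and neither is the quantum transfer matrix of [5], whose roots are complex.
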